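\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\tG}{\widetilde G}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tT}{\widetilde T}

\title{Graphs of Euler genus at most two are 3-choosable with defect 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge 1$ and $d\ge 0$ be integers. A graph is $(k,d)^*$-choosable if, whenever every vertex is given a list of $k$ colors, the vertices can be colored from their lists so that each has at most $d$ neighbors of its own color. Eaton and Hull (1999) and \v{S}krekovski (1999) showed that planar graphs are $(3,2)^*$-choosable. Cowen, Goddard and Jesurum (1997) showed that toroidal graphs have such a coloring when all lists are equal. We prove that every graph embeddable in the projective plane, the torus or the Klein bottle is $(3,2)^*$-choosable. This lowers the defect $9$ obtained for these surfaces by Woodall (2011) to the best possible value.
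\end{abstract}

\maketitle

\section{Introduction}

Graphs are simple and, except for the covering graphs defined below, finite. A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors, and it is a \emph{$k$-list assignment} if all these sets have size $k$. An \emph{$(L,d)$-coloring} gives each vertex a color from its list in such a way that no vertex has more than $d$ neighbors of its own color. The number $d$ is called the \emph{defect}. A graph is \emph{$(k,d)^*$-choosable} if it has an $(L,d)$-coloring for every $k$-list assignment $L$, and \emph{$(k,d)^*$-colorable} if it has one when every list is $\{1,\ldots,k\}$.

In 1986, Cowen, Cowen and Woodall~\cite{CCW} proved that planar graphs are $(3,2)^*$-colorable. They also found planar graphs that are not $(3,1)^*$-colorable and, for each $d$, planar graphs that are not $(2,d)^*$-colorable. Eaton and Hull~\cite{EH} and, independently, \v{S}krekovski~\cite{S} showed that planar graphs are even $(3,2)^*$-choosable, and Chappell and Hartman~\cite{CH} showed that monochromatic cycles can be avoided as well. The on-line version of the statement is false~\cite{GHKZ}.

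Archdeacon~\cite{A} proved that three colors and a bounded defect suffice on every fixed surface. Cowen, Goddard and Jesurum~\cite{CGJ} improved his bound, and showed that toroidal graphs are both $(3,2)^*$-colorable and $(5,1)^*$-colorable. For colorings of embedded graphs in which the defect depends on the color, see~\cite{CE,KMSS}.

Cowen, Goddard and Jesurum also proposed the study of the list version of defective coloring. Their second toroidal theorem was extended to lists by Dujmovi\'c and Outioua~\cite{DO}. The first one leads to the following question.

\begin{ques}\label{q}
Is every toroidal graph $(3,2)^*$-choosable?
\end{ques}

Woodall~\cite{W} proved that graphs of Euler genus $g$ are $(3,d)^*$-choosable whenever $d\ge\max\{9,\,2+\sqrt{4g+6}\}$. For $g\in\{1,2\}$ this gives defect $9$, and we know of no better bound in the literature. We answer Question~\ref{q} for all surfaces of Euler genus at most two.

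\begin{thm}\label{main1}
Every graph embeddable in the projective plane, the torus or the Klein bottle is $(3,2)^*$-choosable.
\end{thm}

By the planar examples above, neither the list size nor the defect can be lowered. Theorem~\ref{main1} is part of a statement about precolored vertices. Let $S\subseteq V(G)$. An $(L,2)$-coloring of $G[S]$ is \emph{superextendable} if it extends to an $(L,2)$-coloring of $G$ with no monochromatic edge between $S$ and $V(G)\setminus S$. Extensions of this kind occur already in~\cite{CCW}; for the name see, for example,~\cite{HLY}.

\begin{thm}\label{main}
Let $G$ be embeddable in a surface of Euler genus $g\le 2$, and let $L$ be a $3$-list assignment of $G$. Then every coloring of at most $2-g$ vertices from their lists is superextendable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main1} from Theorem~\ref{main}]
The three surfaces have Euler genus $1$, $2$ and $2$. Extend the coloring of the empty set.
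\end{proof}

The number $2-g$ cannot be increased, even if all lists are $\{1,2,3\}$. For $g=0$, give distinct colors to the leaves of $K_{1,3}$. For $g=1$, give distinct colors to two vertices of $K_6$. For $g=2$, take a triangulation with $n$ vertices and put a new vertex of degree $3$ in each of its $2n$ faces. If $t$ old edges are monochromatic, then at least $2n-2t$ new vertices have neighbors of all three colors. So the old vertices are incident with monochromatic edges at least $2n$ times in total, and in a coloring with defect $2$ each of them has two neighbors of its own color.

The proof in~\cite{CGJ} gives one color to a shortest noncontractible cycle and cuts the torus along it. With lists, there may be no color that is available all along a noncontractible cycle, and where the color changes, a neighbor of the cycle can lose two colors. This is the main obstacle. We overcome it by choosing a cycle with as few color changes as possible, and by letting the two colors overlap at each change so that they enclose all such neighbors. The parts that remain are colored by repeatedly giving one color to a run of boundary vertices, an idea that comes from the planar proofs in~\cite{CH,EH,S}.

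We write $N(v)$ for the set of neighbors of $v$. To \emph{contract} a connected vertex set is to identify its vertices and to discard loops and repeated edges. A path may consist of one vertex. Two subgraphs or vertex sets \emph{touch} if they share a vertex or are joined by an edge. We use three standard facts about embedded graphs (see~\cite{MT}). A connected graph whose cycles are all contractible lies in an open disc. A shortest noncontractible cycle is induced. Contracting a noncontractible cycle of a graph in the projective plane gives a planar graph.

If $\Sigma$ is the torus or the Klein bottle, then $\Sigma$ is the quotient of the Euclidean plane by a discrete group $\Lambda$ of translations and glide reflections. A graph $G$ embedded in $\Sigma$ has as its preimage an infinite plane graph $\tG$, whose vertices inherit their lists and colors from $G$. A \emph{lift} of a connected subgraph of $G$ is a component of its preimage. A \emph{copy} of a subgraph $A$ of $\tG$ is a subgraph $\delta A$ with $\delta\in\Lambda$. For $\delta\ne 1$, let $\ell(\delta)>0$ be the least distance by which $\delta$ moves a point. Then $\ell(\delta^k)=k\,\ell(\delta)$ for $k\ge1$. In particular, $\delta$ has no finite orbit.

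Section~2 proves Theorem~\ref{main} for $g\le 1$, together with an extension lemma for $g=2$. Section~3 constructs a partial coloring to which that lemma applies.

\section{Reducible configurations}

Let $S\subseteq V(G)$. A list assignment $L$ of $G-S$ is \emph{$S$-admissible} if
\[
|L(v)|\ge 3-|N(v)\cap S|\qquad\text{for every } v\in V(G)\setminus S.
\]
If $S$ is precolored and each other vertex deletes from its $3$-list the colors of its neighbors in $S$, then an $S$-admissible assignment remains. Since we may add isolated vertices to $S$, the cases $g=0$ and $g=1$ of Theorem~\ref{main} follow from Lemmas~\ref{planar} and~\ref{proj} below.

Suppose that a set $K$ induces a path or a cycle and that a color $c$ lies in all its lists. To \emph{use $c$ on $K$} is to color $K$ with $c$ and to delete $c$ from the lists of the neighbors of $K$. The resulting lists are denoted by $L'$. Every $(L',2)$-coloring of the remaining vertices then completes an $(L,2)$-coloring.

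\begin{Lemma}\label{face}
Let $H$ be a plane graph with a vertex $x$ that is adjacent to all other vertices, and suppose that $H-x$ is nonempty and connected. For each face $f$ of $H$, the vertices of $H-x$ incident with $f$ induce a path or a cycle.
\end{Lemma}

\begin{proof}
This is clear if $H$ has two vertices. Otherwise $H$ is $2$-connected, so $f$ is bounded by a cycle $C$. Suppose that $C$ has a chord $uw$ with $x\notin\{u,w\}$. This chord and a curve from $u$ to $w$ through $f$ form a closed curve that meets $H$ only in the chord and has a vertex of $C$ on each side. One of these two vertices is separated from $x$, although it is adjacent to $x$. Hence there is no such chord, and $V(C)\setminus\{x\}$ induces a path or a cycle.
\end{proof}

\begin{Lemma}\label{planar}
Let $x,y$ be distinct vertices of a planar graph $G$, and let $L$ be $\{x,y\}$-admissible. Then $G-\{x,y\}$ has an $(L,2)$-coloring.
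\end{Lemma}

\begin{proof}
We use induction on $|V(G)|$, the case $|V(G)|=2$ being trivial. Adding edges keeps $L$ admissible, so we may assume that $G$ is a plane triangulation. Then $x$ has a neighbor $v\ne y$. Choose $c\in L(v)$. In the subgraph induced by $\{u\in N(x)\setminus\{y\}: c\in L(u)\}$, let $X$ be the vertex set of the component containing $v$. Among the vertices that have lists,
\begin{equation}\label{max}
\text{no vertex outside $X$ that is adjacent both to $x$ and to $X$ has $c$ in its list.}
\end{equation}

Let $H=G[X\cup\{x\}]$, and let $f$ be the face of $H$ containing $y$. Let $K$ be the set of vertices of $X$ incident with $f$, let $U$ be the set of vertices of $G$ lying in $f$, and let $W=V(G)\setminus(U\cup K\cup\{x\})$. Then $U\cap X=\emptyset$, and no edge joins $U$ to $W$. By Lemma~\ref{face}, we can use $c$ on $K$.

Let $G_1$ arise from $G-W$ by contracting $K\cup\{x\}$ to a vertex $x'$. Consider $u\in U\setminus\{y\}$. If $u$ is adjacent to $x$ in $G$, then it has lost no color, by~\eqref{max}. Otherwise it has lost at most one, and only if it is adjacent to $x'$ in $G_1$. So $L'$ is $\{x',y\}$-admissible in $G_1$.

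Let $G_2$ arise from $G-U$ by contracting $K$ to a vertex $y'$. No vertex of $W$ is adjacent to $y$, so $L'$ is $\{x,y'\}$-admissible in $G_2$.

Both graphs are planar. They are smaller than $G$, because $K\ne\emptyset$ and $y\in U$. By induction, $U\setminus\{y\}$ and $W$ have $(L',2)$-colorings, and these complete the coloring.
\end{proof}

\begin{Lemma}\label{proj}
Let $x$ be a vertex of a graph $G$ embedded in the projective plane, and let $L$ be $\{x\}$-admissible. Then $G-x$ has an $(L,2)$-coloring.
\end{Lemma}

\begin{proof}
We use induction on $|V(G)|$ and assume that $|V(G)|\ge2$. After adding an edge if necessary, $x$ has a neighbor $v$. Choose $c\in L(v)$, and let $X$ be the vertex set of the component containing $v$ in the subgraph induced by $\{u\in N(x):c\in L(u)\}$. Then~\eqref{max} holds again. Let $H=G[X\cup\{x\}]$.

\medskip
\noindent{\bf Case 1.} All cycles of $H$ are contractible.

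Then $H$ lies in an open disc. Let $f$ be the face of $H$ that contains the complement of this disc. Define $K,U,W,G_1,G_2$ as in the proof of Lemma~\ref{planar}, and use $c$ on $K$. The graph $G_1$ embeds in the projective plane and $L'$ is $\{x'\}$-admissible in it, so $U$ can be colored by induction. The graph $G_2$ is planar and $L'$ is $\{x,y'\}$-admissible in it, so $W$ can be colored by Lemma~\ref{planar}.

\medskip
\noindent{\bf Case 2.} $G[X]$ has a noncontractible cycle.

Let $K$ be the vertex set of a shortest one. Use $c$ on $K$, and contract $K$ to a vertex $y$. The resulting graph is planar and $L'$ is $\{x,y\}$-admissible in it. Apply Lemma~\ref{planar}.

\medskip
\noindent{\bf Case 3.} $H$ has a noncontractible cycle, but $G[X]$ has none.

Call $s,t\in X$ equivalent if the closed walk formed by $xs$, an $s$--$t$ walk in $G[X]$, and $tx$ is contractible. This does not depend on the chosen walk, and it defines an equivalence relation with at least two classes. Hence there are inequivalent $s,t\in X$ such that one of the two angles at $x$ between $xs$ and $xt$ contains no further edge to $X$. Let $K$ be the vertex set of a shortest $s$--$t$ path in $G[X]$, and use $c$ on $K$.

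Split $x$ into two vertices $x_1$ and $x_2$, where $x_1$ receives $xs$, $xt$ and the edges inside the chosen angle, and $x_2$ receives the other edges. The graph is still embedded, and $K\cup\{x_1\}$ is the vertex set of a noncontractible cycle. Contracting this set to a vertex $y$ gives a planar graph. By~\eqref{max}, no uncolored neighbor of $x_1$ has lost a color. Any other vertex has lost at most one color, and only if it is adjacent to $y$. So $L'$ is $\{x_2,y\}$-admissible, and Lemma~\ref{planar} applies.
\end{proof}

The third configuration is a noncontractible cycle with trees attached to it.

\begin{Lemma}\label{cut}
Let $G$ be embedded in $\Sigma$, the torus or the Klein bottle. Let $T$ be a connected subgraph of $G$ with exactly one cycle, and suppose that this cycle is noncontractible. For $v\notin V(T)$, fix a lift of $v$, and let $\lambda(v)$ be the number of lifts of $T$ in which it has a neighbor. If $|L(v)|\ge 3-\lambda(v)$ for all $v\notin V(T)$, then $G-V(T)$ has an $(L,2)$-coloring.
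\end{Lemma}

\begin{proof}
Delete the edges outside $T$ that have both ends in $T$. Let $M$ be a thin closed neighborhood of $T$, chosen so that every edge leaving $T$ crosses the boundary of $M$ once and $G-V(T)$ avoids $M$. Then $M$ is an annulus or a M\"obius band. Each of its boundary curves is homotopic to the cycle of $T$ traversed once or twice, and so is noncontractible. Thus no component of the closure of $\Sigma\setminus M$ is a disc. The Euler characteristics of these components sum to $0$, so each of them is an annulus or a M\"obius band. It suffices to color the vertices in one such component $\Sigma'$.

Since $\Lambda$ is torsion-free, each component of the preimage of $\Sigma'$ in the plane is an infinite strip. It has two boundary lines, each bordering one lift of $M$. Say that a vertex in the strip \emph{reaches} a boundary line if one of its edges crosses that line. A lift of $v$ reaches at least $\lambda(v)$ of the two lines.

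If $\Sigma'$ is an annulus, then the two lines cover different boundary curves. Collapse these curves to new vertices $x$ and $y$. We obtain a planar graph in which $L$ is $\{x,y\}$-admissible, and Lemma~\ref{planar} applies.

Now let $\Sigma'$ be a M\"obius band. If no vertex reaches both lines, collapse the boundary of $\Sigma'$ to a new vertex $x$ and apply Lemma~\ref{proj}. Otherwise, two edges at some vertex $v$ contain an arc across $\Sigma'$ whose lifts join the two lines. Cutting $\Sigma'$ along this arc gives a rectangle, namely the part of the strip between two consecutive lifts of the arc. Two opposite sides of the rectangle each contain a vertex representing $v$, and the other two sides lie on the two lines. Collapse the latter sides to new vertices $x$ and $y$, and identify the two representatives of $v$ through the outside of the rectangle. The resulting graph is planar. Each vertex has as many neighbors in $\{x,y\}$ as it reaches lines, so Lemma~\ref{planar} applies again.
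\end{proof}

\section{Coloring procedure}

We now prove Theorem~\ref{main} for $g=2$. Let $G$ be embedded in the torus or the Klein bottle, and let $L$ be a $3$-list assignment. We may assume that $G$ has a noncontractible cycle, since otherwise $G$ is planar.

A \emph{zone of color $c$}, in $G$ or in $\tG$, is a component of the subgraph induced by the vertices that have $c$ in their lists. The color is regarded as part of the zone. Distinct zones of the same color do not touch.

If some zone of $G$ contains a noncontractible cycle, then we use the color of the zone on a shortest such cycle and finish by Lemma~\ref{cut}. So assume that this does not happen. Then every zone of $\tG$ is finite and projects isomorphically onto a zone of $G$. Since no $\delta\ne1$ preserves a finite vertex set,
\begin{equation}\label{apart}
\text{a zone $\Gamma$ of $\tG$ does not touch $\delta\Gamma$ for any $\delta\in\Lambda\setminus\{1\}$.}
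\end{equation}

A \emph{chain} of \emph{period} $m\ge1$ and \emph{shift} $\gamma\in\Lambda\setminus\{1\}$ is a sequence $(\Gamma_i)_{i\in\mathbb Z}$ of zones of $\tG$ such that $\Gamma_i$ touches $\Gamma_{i+1}$ and $\Gamma_{i+m}=\gamma\Gamma_i$ for all $i$. A chain is generated by any $m+1$ consecutive terms. We get a chain by choosing a zone at each vertex of a noncontractible cycle and lifting. By~\eqref{apart}, every chain has period at least $2$. A \emph{link} of a chain is a path in $\Gamma_0$ whose first vertex touches $\Gamma_{-1}$ and whose last vertex touches $\Gamma_1$.

Choose a chain and a link $Q$ so that
\begin{enumerate}[(i)]
\item $m$ is minimum;
\item subject to (i), $Q$ is as short as possible;
\item subject to (i) and (ii), $\ell(\gamma)$ is maximum.
\end{enumerate}
The maximum exists because, up to the action of $\Lambda$, there are only finitely many chains of each period. Let $c_i$ be the color of $\Gamma_i$.

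\begin{Lemma}\label{chain}
The chosen chain and link have the following properties.
\begin{enumerate}[(1)]
\item If $m\ge3$ and $\delta\Gamma_i$ touches $\Gamma_j$, then $\delta=\gamma^k$ for some $k$ with $|i+km-j|\le1$.
\item For every $i$, the zones $\Gamma_{i-1}$ and $\Gamma_{i+1}$ do not touch.
\item The zones $\Gamma_0,\ldots,\Gamma_{m-1}$ project onto distinct zones of $G$.
\item Only the first vertex of $Q$ touches $\Gamma_{-1}$, and only the last one touches $\Gamma_1$. Moreover, $Q$ is disjoint from every copy of $\Gamma_{-1}$ or $\Gamma_1$.
\item If $m=2$, $j$ is odd and $Q$ touches $\Gamma_j$, then $j=\pm1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Replacing $(\delta,i)$ by $(\delta\gamma^{-k},i+km)$ for a suitable $k$, we may assume that $r=j-i$ satisfies $0\le r<m$. If $r=0$, then $\delta=1$ by~\eqref{apart}. Let $r\ge1$. The sequence $\Gamma_i,\ldots,\Gamma_j,\delta\Gamma_i$ generates a chain of period $r+1$ unless $\delta=1$. The sequence $\delta\Gamma_i,\Gamma_j,\ldots,\Gamma_{i+m}$ generates a chain of period $m-r+1$ unless $\delta=\gamma$. By (i), $r\le m-2$ implies $\delta=1$, and $r\ge2$ implies $\delta=\gamma$. As $m\ge3$ and $\gamma\ne1$, either $r=1$ and $\delta=1$, or $r=m-1$ and $\delta=\gamma$.

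(2) This follows from (1) if $m\ge3$, and from~\eqref{apart} if $m=2$.

(3) By (2), consecutive zones of the chain are distinct. Since they touch, they have different colors. This settles the case $m=2$. If $m\ge3$ and $\delta\Gamma_i=\Gamma_j$, then (1) gives $\Gamma_{i+km}=\Gamma_j$ with $|i+km-j|\le1$, so $i+km=j$.

(4) The first statement follows from (ii). Suppose that a vertex $q$ of $Q$ lies in a copy $\Gamma'$ of $\Gamma_{-1}$ or $\Gamma_1$. We claim that $\Gamma'\in\{\Gamma_{-1},\Gamma_1\}$. For $m\ge3$ this follows from (1). Let $m=2$, so that $\Gamma'$ is a copy of both zones. If $Q$ has only the vertex $q$, then $\Gamma'$ touches $\Gamma_1$ and hence equals it. Otherwise two consecutive vertices of $Q$ touch $\Gamma'$. If $\Gamma'\ne\Gamma_{-1}$, then a proper initial segment of $Q$ is a link of the chain generated by $\Gamma_{-1},\Gamma_0,\Gamma'$, contrary to (ii). This proves the claim.

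By symmetry, let $q\in\Gamma_1$. Then $q$ is the last vertex of $Q$. It has no predecessor on $Q$, as that vertex would also touch $\Gamma_1$. So $q$ touches $\Gamma_{-1}$, contrary to (2).

(5) By symmetry, suppose that $j=2k-1$ with $k\ge2$. Then $\Gamma_{-1},\Gamma_0,\Gamma_j$ generate a chain of period $2$ and shift $\gamma^k$, and a subpath of $Q$ is a link of it. This contradicts (ii) or (iii).
\end{proof}

We next choose in each $\Gamma_i$ an induced path $P_i$ from a vertex $a_i$ to a vertex $b_i$, where $b_i$ is adjacent to $a_{i+1}$. The rules are as follows.

\begin{enumerate}
\item[(R1)] Let $P_0=Q$. Suppose first that $a_0\ne b_0$. Turning around $b_0$ from the edge of $Q$ at $b_0$, let $b_0a_1$ be the first edge to $\Gamma_1$. Turning around $a_0$ from the edge of $Q$ at $a_0$, let $a_0b_{-1}$ be the first edge to $\Gamma_{-1}$. If instead $a_0=b_0$, choose neighbors $b_{-1}\in\Gamma_{-1}$ and $a_1\in\Gamma_1$ of $a_0$ that are consecutive in the cyclic order of its neighbors in $\Gamma_{-1}\cup\Gamma_1$.

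\item[(R2)] For $i=1,\ldots,m-2$ in turn, let $P_i$ be a shortest path in $\Gamma_i$ from $a_i$ to a vertex that touches $\Gamma_{i+1}$, and let $b_i$ be its last vertex. Let $u$ be the predecessor of $b_i$ on $P_i$, or $u=b_{i-1}$ if $a_i=b_i$. Turning around $b_i$ from the edge $b_iu$, let $b_ia_{i+1}$ be the first edge to $\Gamma_{i+1}$.

\item[(R3)] Let $P_{m-1}$ be a shortest path in $\Gamma_{m-1}$ from $a_{m-1}$ to $b_{m-1}=\gamma b_{-1}$. Define the remaining paths by $P_{i+m}=\gamma P_i$.
\end{enumerate}

In (R2), the vertex $u$ does not touch $\Gamma_{i+1}$, by the choice of $P_i$ or by Lemma~\ref{chain}(2). So $b_i\notin\Gamma_{i+1}$, and the edge $b_ia_{i+1}$ exists. Let $\tZ$ be the union of all paths $P_i$ and all edges $b_ia_{i+1}$.

A \emph{junction} is a pair of consecutive indices $\{i,i+1\}$. We call one of them the \emph{host} $h$ and the other the \emph{guest} $e$. The host is $i+1$, unless $m$ divides $i+1$, in which case it is $i$. Note that for $m=2$ every host is odd. Write the edge $b_ia_{i+1}$ as $zp$ with $z\in P_e$ and $p\in P_h$. By Lemma~\ref{chain}(4) and the rules, every junction satisfies the following.
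\begin{enumerate}
\item[(J1)] $P_e$ is disjoint from $\Gamma_h$, and $z$ is its only vertex with a neighbor in $\Gamma_h$.
\item[(J2)] All edges from $z$ to $\Gamma_h$ other than $zp$ lie strictly inside one and the same of the two angles that $\tZ$ forms at $z$.
\end{enumerate}
For each junction, consider the subgraph of $\tG$ induced by $z$ and those vertices of $(\Gamma_e\cap\Gamma_h)-P_h$ that have a neighbor on $P_h$. Let $Y$ be its component containing $z$. Let $\mathcal A$ be the family consisting of the paths $P_i$ and, for each junction, the graph $Y-z$. The shift $\gamma$ permutes the members of $\mathcal A$ by adding $m$ to their indices.

\begin{Lemma}\label{disjoint}
If $A,B\in\mathcal A$ and $\delta A$ shares a vertex with $B$, then $\delta$ is a power of $\gamma$ that carries the member $A$ to the member $B$.
\end{Lemma}

\begin{proof}
Let $m\ge3$. By Lemma~\ref{chain}(1), $\delta$ is a power of $\gamma$, so we may assume that $\delta=1$. By the same statement, the indices of any two zones of the chain containing the common vertex differ by at most $1$. So $A$ and $B$ are among $P_e$, $P_h$ and $Y-z$ for a single junction. These three are pairwise disjoint, by (J1) and the definition of $Y$.

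Let $m=2$. The paths $P_i$ with $i$ even avoid all copies of $\Gamma_1$, by Lemma~\ref{chain}(4), and every other member of $\mathcal A$ lies in a zone of odd index. So either $A$ and $B$ are both even paths, or both lie in zones of odd index. In the first case~\eqref{apart} gives the result. In the second case, \eqref{apart} shows that $\delta$ is a power of $\gamma$ and that $\delta A$ and $B$ lie in the same zone $\Gamma_h$. They are then among $P_h$ and the two graphs $Y-z$ with host $h$. These two graphs avoid $P_h$, and they lie in the disjoint zones $\Gamma_{h-1}$ and $\Gamma_{h+1}$.
\end{proof}

By Lemma~\ref{disjoint}, $\tZ$ is a two-way infinite path, and it is a lift of a noncontractible cycle of $G$. It divides the plane into two unbounded sides. The next lemma provides the overlap of the two colors at a junction.

\begin{Lemma}\label{junction}
Suppose that $Y-z$ is nonempty at some junction. Then $Y$ contains an induced path $R$ from $z$ to a vertex $y\ne z$, and $y$ has a neighbor $q$ on $P_h$, with the following property. Let $O$ be the cycle formed by $R$, the edge $yq$, the subpath of $P_h$ from $q$ to $p$, and the edge $pz$. Then every vertex of $Y-R$ lies inside $O$, and no vertex of $\tZ$ does.
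\end{Lemma}

\begin{proof}
By Lemma~\ref{disjoint}, $Y-z$ is disjoint from $\tZ$. Each of its components lies in $\Gamma_h$ and is joined to $z$. By (J2), all of $Y-z$ therefore lies on one side $F$ of $\tZ$, and so do the edges from $Y-z$ to $P_h$. Walk alongside $\tZ$ in $F$, starting at the edge $zp$ and following $P_h$. Let $yq$ be the last edge from $Y-z$ to $P_h$ that is crossed, where $q\in P_h$. Let $R$ be a shortest $z$--$y$ path in $Y$.

The cycle $O$ avoids the other side of $\tZ$, which is unbounded. So the interior of $O$ lies in $F$, and it borders $\tZ$ along the subpath from $z$ to $q$. Every vertex $w$ of $Y-R$ has an edge to $P_h$ that is crossed before $yq$. This edge leaves $P_h$ into the interior of $O$. Since $w$ is not on $O$, it lies inside $O$.
\end{proof}

If $Y-z$ is empty, let $R$ consist of $z$ alone, and define no cycle $O$. Choose $R$ and $O$ for $m$ consecutive junctions, and transfer the choices to the others by powers of $\gamma$. Let $\tT$ be the union of $\tZ$ and all the paths $R$. By Lemma~\ref{disjoint}, $\tT$ is a lift of a connected subgraph $T$ of $G$ whose only cycle is the image of $\tZ$. The lifts of $T$ are the copies of $\tT$.

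Let $K_i$ be the union of $P_i$ and the paths $R$ of the junctions in which $i$ is the guest. Then $K_i\subseteq\Gamma_i$, and the images of $K_0,\ldots,K_{m-1}$ partition $V(T)$. Let $\varphi$ be the coloring of $V(T)$ that gives the color $c_i$ to the image of $K_i$.

\begin{Lemma}\label{defect}
The coloring $\varphi$ is an $(L,2)$-coloring of $G[V(T)]$.
\end{Lemma}

\begin{proof}
Each path $R$ starts at an end $z$ of $P_e$, and $R-z\subseteq\Gamma_h$. By (J1), $R-z$ has no neighbor in $P_e-z$. If $i$ is the guest in two junctions, then the two graphs $R-z$ lie in $\Gamma_{i-1}$ and $\Gamma_{i+1}$, which do not touch. So each $K_i$ is an induced path, and so is its image in $G$. By Lemma~\ref{chain}(3), two of these $m$ images that have the same color lie in distinct zones of that color. Hence no edge joins them.
\end{proof}

\begin{Lemma}\label{empty}
No vertex inside one of the cycles $O$ projects to a vertex of $T$.
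\end{Lemma}

\begin{proof}
Let $O$ belong to the junction with guest $e$, host $h$, and path $R$ starting at $z$. By Lemma~\ref{junction}, no vertex of $\tZ$ is inside $O$. Every other copy of $\tZ$ is unbounded and, by Lemma~\ref{disjoint}, disjoint from $O$. So it lies outside $O$.

It remains to consider a copy $R'\ne R$ of the path of some junction. Let $z'$ be its first vertex. By Lemma~\ref{disjoint}, $R'-z'$ is disjoint from $O$. If $z'$ is not on $O$, then it is outside $O$, and so is $R'$.

Let $z'$ be on $O$. By Lemma~\ref{disjoint}, $R'$ is the path of another junction of our chain, and either $z'=z$ or $z'\in P_h$. Let $h'$ be the host of that junction. If $z'=z$, then $\{h,h'\}=\{e-1,e+1\}$. So $\Gamma_{h'}$ avoids $O-z\subseteq\Gamma_h$ by Lemma~\ref{chain}(2), and it avoids $z$ by (J1). If $z'\in P_h$, then $\{e,h'\}=\{h-1,h+1\}$. So $\Gamma_{h'}$ avoids $R\subseteq\Gamma_e$ by Lemma~\ref{chain}(2), and it avoids $P_h$ by (J1). In both cases $\Gamma_{h'}$ is connected, is disjoint from $O$, and contains a vertex of $\tZ$. Thus it lies outside $O$, and it contains $R'-z'$.
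\end{proof}

\begin{Lemma}\label{one}
Let $w$ be a vertex of $\tG$ that does not project to a vertex of $T$ and lies inside none of the cycles $O$. Then at most one color of $L(w)$ appears on the neighbors of $w$ in $\tT$.
\end{Lemma}

\begin{proof}
Suppose that $w$ has neighbors in $K_i$ and $K_j$, where $c_i$ and $c_j$ are distinct colors of $L(w)$. Then $w\in\Gamma_i\cap\Gamma_j$. We first show that $|i-j|=1$. For $m\ge3$ this follows from Lemma~\ref{chain}(1). For $m=2$ we may assume that $i=0$ and that $j$ is odd. Then $\Gamma_j$ touches $K_0$, whose vertices lie in $Q\cup\Gamma_{-1}\cup\Gamma_1$. So $j=\pm1$, by Lemma~\ref{chain}(5) and~\eqref{apart}.

Thus $\{i,j\}$ is a junction; let $e,h,z,Y,R$ refer to it. Define $e'$ and $h'$ by $\{e,e'\}=\{h-1,h+1\}$ and $\{h,h'\}=\{e-1,e+1\}$. Since $w\in\Gamma_e\cap\Gamma_h$, Lemma~\ref{chain}(2) shows that $w$ has no neighbor in $\Gamma_{e'}$ or in $\Gamma_{h'}$. Now $K_h-P_h\subseteq\Gamma_{e'}$, so $w$ has a neighbor on $P_h$. Also $K_e-(P_e\cup R)\subseteq\Gamma_{h'}$, and by (J1) $w$ has no neighbor in $P_e-z$. So $w$ has a neighbor on $R$. It follows that $w$ is a vertex of $Y-R$. By Lemma~\ref{junction}, $w$ lies inside $O$, a contradiction.
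\end{proof}

We can now finish the proof of Theorem~\ref{main}. For $v\notin V(T)$, let $L'(v)$ be obtained from $L(v)$ by deleting the colors that $\varphi$ gives to neighbors of $v$. By Lemma~\ref{defect}, it suffices to find an $(L',2)$-coloring of each component of $G-V(T)$. Call such a component \emph{enclosed} if one of its lifts has a vertex inside one of the cycles $O$.

Let $D$ be such a lift. It lies entirely inside $O$, so it is finite and projects isomorphically onto the component. By Lemma~\ref{empty}, all its colored neighbors are on $O$. The cycle $O$ consists of two monochromatic paths, $R$ and $O-R$, and two edges between them. In the plane graph induced by the vertices of $D$ and $O$, contract these paths to vertices $x$ and $y$. Then $L'$ is $\{x,y\}$-admissible, and Lemma~\ref{planar} colors $D$.

Finally, delete the enclosed components from $G$, and let $v\notin V(T)$ be a remaining vertex. Lemma~\ref{one} applies to every lift of $v$. Equivalently, a fixed lift of $v$ loses at most one color to each lift of $T$. Hence $|L'(v)|\ge3-\lambda(v)$, and Lemma~\ref{cut} colors the remaining vertices. Therefore $G$ has an $(L,2)$-coloring. \qed

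\end{document}
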